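\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\numberwithin{prop}{section}
\numberwithin{equation}{section}
\newtheorem*{definition*}{Definition}
\newtheorem*{question*}{Question}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\title{Borel chromatic numbers need not have hyperfinite witnesses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a bounded degree Borel graph can fail to be Borel $k$-colorable even though all of its hyperfinite, and indeed all of its treeable, Borel subgraphs are. This happens exactly for $k\ge 3$, and the gap can be proportional to $k$. The obstruction is cohomological. In the opposite direction we prove that every locally finite Borel graph has a Borel sinkless orientation away from an invariant hyperfinite set.
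\end{abstract}

\maketitle

\section{Introduction}

Borel combinatorics asks which constructions on infinite graphs can be carried out in a Borel way. When a construction turns out to be impossible, the reason is very often present already in a hyperfinite graph. We examine whether this is a general law for colorings. Earlier results are reviewed at the end of the introduction.

\subsection*{Hyperfinite witnesses}
Let $G$ be a Borel graph on a standard Borel space. Its \emph{Borel chromatic number} $\chi_B(G)$ is the least number of colors in a Borel proper coloring. The graph $G$ is \emph{hyperfinite} if it is an increasing union of Borel graphs with finite components. It is \emph{treeable} if some acyclic Borel graph has the same components as $G$. Hyperfinite graphs are treeable \cite{JKL}.

\begin{definition*}
A \emph{hyperfinite witness} for the inequality $\chi_B(G)>k$ is a hyperfinite Borel subgraph $G'\subset G$ with $\chi_B(G')>k$.
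\end{definition*}

The subgraph $G'$ is not required to be induced, or to be a union of components of $G$.

Conley, Jackson, Marks, Seward and Tucker-Drob \cite{CJMST} proved that hyperfinite forests of maximal degree $d$ attain the Borel chromatic number $d+1$, which is the largest possible. They concluded that among graphs of bounded degree the hyperfinite ones are as hard to color as any. It is natural to ask whether this remains true inside each individual graph.

\begin{question*}
Let $G$ be a Borel graph of bounded degree with $\chi_B(G)>k$. Does this inequality have a hyperfinite witness?
\end{question*}

The question is suggested by \cite{CJMST} but is not posed there, and we do not know of a printed formulation. We answer it for every $k$. The answer is positive for $k\le2$, as follows from known dichotomies (Proposition \ref{prop:two}). Our main result is that it is negative in all other cases.

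\begin{theorem}\label{thm:main}
For every $k\ge3$ there is a Borel graph $G$ of bounded degree with $\chi_B(G)=k+1$ such that every treeable Borel subgraph of $G$ has a Borel $k$-coloring.
\end{theorem}

The failure is not limited to a single color.

\begin{theorem}\label{thm:gap}
For every sufficiently large $n$ there is a Borel graph $G$ of bounded degree with $\chi_B(G)>1.04\,n$ such that every treeable Borel subgraph of $G$ has a Borel $n$-coloring.
\end{theorem}

In both theorems the graph preserves a probability measure, and the lower bound persists after a null set is discarded. We do not know whether the graphs can be taken acyclic, or whether the ratio in Theorem \ref{thm:gap} can be made arbitrarily large.

\subsection*{About the method}
We begin with a system of parity equations over an action of $\FF_2\times\ZZ$, which says that a certain class in degree two cohomology vanishes. The system is solvable on every treeable union of orbits, but it is not solvable almost everywhere.

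This alone is not enough. A subgraph may keep only a part of each component, and by \cite{CJMST} hyperfiniteness gives little control over such parts. We therefore make the system \emph{critical}, so that a single defect anywhere in an orbit releases the entire orbit from the equations. See Theorem \ref{thm:critical}. The system is then encoded as a coloring problem in which a break in connectivity is allowed to serve as a defect. Over each orbit, a treeable subgraph either has such a break or certifies that the equations can be solved.

For another basic problem of the subject, hyperfinite witnesses always exist. An orientation of a graph is \emph{sinkless} if every vertex has an outgoing edge.

\begin{theorem}\label{thm:sinkless}
Let $G$ be a locally finite Borel graph on $X$. There is a Borel union of components $H\subset X$ such that $G|_H$ is hyperfinite and $G|_{X\setminus H}$ has a Borel sinkless orientation.
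\end{theorem}

So if $G$ has no Borel sinkless orientation then neither does $G|_H$. The proof runs a single procedure, which on each component either converges to an orientation or exhausts the component by finite sets.

\subsection*{Dichotomies, games and related works}
Kechris, Solecki and Todor\v{c}evi\'c \cite{KST} showed that a locally countable Borel graph of uncountable Borel chromatic number contains a copy of a specific hyperfinite graph $\mathbb{G}_0$. Carroy, Miller, Schrittesser and Vidny\'anszky \cite{CMSV} showed that the failure of Borel $2$-colorability is detected by a homomorphism from a specific hyperfinite graph. Todor\v{c}evi\'c and Vidny\'anszky \cite{TV} ruled out such dichotomies for three or more colors, but their examples are themselves hyperfinite.

Marks \cite{Marks} used determinacy to construct $d$-regular Borel forests with Borel chromatic number $d+1$ and with no Borel sinkless orientation. Hyperfinite examples were then obtained by redesigning the games, in \cite{CJMST} and in the work of Brandt, Chang, Greb\'ik, Grunau, Rozho\v{n} and Vidny\'anszky \cite{Hom}. Theorem \ref{thm:sinkless} shows that for sinkless orientations every counterexample contains a hyperfinite one. Theorem \ref{thm:main} shows that no such principle holds for colorings.

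If null sets are ignored then hyperfiniteness is known to help. Hyperfinite forests of bounded degree are measurably $3$-colorable by Conley and Miller \cite{CM}, while Bernoulli shifts of free groups have large measurable chromatic numbers \cite{CK,LN}. This does not decide the question above, since a hyperfinite witness may lie in a null set.

Several of our ingredients are borrowed. The vanishing of higher cohomology for hyperfinite relations goes back to Feldman and Moore \cite{FM}, and the tension between products and treeings to Adams \cite{Adams} and to Pemantle and Peres \cite{PP}. The Boolean gadgets of Section \ref{sec:rules} are the classical ones \cite{GJS}. For gadget reductions between Borel problems see Thornton \cite{Thornton}. Encoding constraints by powers of a complete graph is standard in hardness of approximation, see for example Brakensiek and Guruswami \cite{BG}. The reversal of shortest paths in Section \ref{sec:sinkless} is in the spirit of Elek and Lippner \cite{EL} and of Lyons and Nazarov \cite{LN}.

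\section{Local rules and colorings}\label{sec:rules}

We reformulate the problem in terms of Boolean constraints over a group action, and deduce Theorem \ref{thm:main} from the reformulation.

Throughout the paper we use two facts from \cite[\S4]{KST}. A locally finite Borel graph has a Borel maximal independent set, and a Borel graph of maximal degree $d$ has a Borel $(d+1)$-coloring.

\subsection*{The action}
Let $\FF_2$ be the free group on $a$ and $b$, and let $t$ generate $\ZZ$. Put
\[ \Gamma=\FF_2\times\ZZ,\qquad S=\{a,b,t\}. \]
Let $(X_1,\mu_1)$ and $(X_2,\mu_2)$ be the free parts of the shift actions on $\{0,1\}^{\FF_2}$ and $\{0,1\}^{\ZZ}$ with the uniform product measures. The group $\Gamma$ acts freely on $X=X_1\times X_2$ and preserves $\mu=\mu_1\times\mu_2$. Let $E$ be the orbit equivalence relation.

An \emph{invariant set} will mean a $\Gamma$-invariant Borel subset of $X$. We regard $X\times S$ as the edge set of the Schreier graph, where $(x,s)$ joins $x$ to $sx$. This graph is $6$-regular.

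A \emph{graph over $X$} is a Borel graph on $X\times F$, for a finite set $F$, whose edges only join vertices lying over points of a common orbit. Adding isolated vertices does not affect treeability, so we always assume that subgraphs contain all the vertices.

\begin{lemma}\label{lem:reduction}
Let $G'$ be a treeable graph over $X$ and let $Z$ be an invariant set. Let $q$ be a Borel map assigning to each $x\in Z$ a vertex over $x$. If $q(x)$ and $q(sx)$ are connected in $G'$ for all $x\in Z$ and $s\in S$, then $E|_Z$ is treeable.
\end{lemma}

\begin{proof}
Two points $x,y\in Z$ lie in the same orbit if and only if $q(x)$ and $q(y)$ are connected in $G'$. A countable Borel equivalence relation that is Borel reducible to a treeable one is treeable \cite[Proposition 3.3]{JKL}.
\end{proof}

\subsection*{Critical rules}

\begin{definition*}
A \emph{local rule} consists of a finite set $V$ of variables with three distinguished members $d_a,d_b,d_t$, a finite set $W\subset\Gamma$ containing the identity $1$, and a set of allowed patterns $R\subset\{0,1\}^{W\times V}$.

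A \emph{solution} on an invariant set $Z$ is a family $z=(z_v)_{v\in V}$ of Borel functions $Z\to\{0,1\}$ such that for every $x\in Z$ the pattern
\[ z[x]:(\gamma,v)\mapsto z_v(\gamma x) \]
belongs to $R$. The edge $(x,s)$ is a \emph{defect} of $z$ if $z_{d_s}(x)=1$.
\end{definition*}

\begin{definition*}
A local rule is \emph{critical} if the following hold.
\begin{enumerate}
\item[(C1)] No conull invariant set carries a solution without defects.
\item[(C2)] Every invariant set $Z$ such that $E|_Z$ is treeable carries a solution without defects.
\item[(C3)] Every Borel set $D\subset X\times S$ is the set of defects of a solution on the union of the orbits that contain an edge of $D$.
\end{enumerate}
\end{definition*}

\begin{theorem}\label{thm:critical}
There is a critical local rule.
\end{theorem}

This is proved in Sections \ref{sec:twisted} and \ref{sec:critical}. Until then we fix such a rule $(V,W,R)$.

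\subsection*{From the rule to a graph}
Let $k\ge3$. We define a graph $G_k$ over $X$ by listing the vertices over each point $x$, together with their edges.

\begin{enumerate}
\item \emph{The palette.} This is a clique $P_0(x),\dots,P_{k-1}(x)$. Join $P_i(x)$ to $P_j(sx)$ whenever $i\ne j$ and $s\in S$. Every vertex over $x$ introduced below is joined to each $P_i(x)$ with $i\ge3$.
\item \emph{The variables.} For each $v\in V$ there are two adjacent vertices $v(x)$ and $\bar v(x)$, both joined to $P_2(x)$.
\item \emph{The clauses.} For each pattern $\rho\notin R$, list as $y_1,\dots,y_L$ the vertices $v(\gamma x)$ with $\rho(\gamma,v)=0$ and the vertices $\bar v(\gamma x)$ with $\rho(\gamma,v)=1$. Put $O_1=y_1$. For $2\le i\le L$ add a triangle $A_i,B_i,O_i$, and join $A_i$ to $O_{i-1}$ and $B_i$ to $y_i$. Finally join $O_L$ to $P_0(x)$.
\item \emph{The wires.} For each $s\in S$ add two vertices $\alpha=\alpha_s(x)$ and $\beta=\beta_s(x)$, both joined to $d_s(x)$, and add the path
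\[ P_0(x),\ \alpha,\ \beta,\ P_0(sx). \]
The three edges of this path form the \emph{wire} of $(x,s)$.
\end{enumerate}
The graph $G_k$ is Borel and has bounded degree.

\begin{lemma}\label{lem:gadgets}
Let $Z$ be an invariant set.
\begin{enumerate}
\item If $G_k$ has a Borel $k$-coloring over $Z$, then $Z$ carries a solution without defects.
\item Let $G'\subset G_k$ be a Borel subgraph and let $z$ be a solution on $Z$. If the wire of every defect of $z$ has an edge missing from $G'$, then $G'$ has a Borel $k$-coloring over $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a $k$-coloring the vertex $P_j(sx)$ must have the color of $P_j(x)$. After renaming the colors over each orbit we may assume that $P_j(x)$ always has color $j$. All other vertices have colors in $\{0,1,2\}$. The vertex $v(x)$ has a color $z_v(x)\in\{0,1\}$, and $\bar v(x)$ has color $1-z_v(x)$.

Suppose that $z[x]=\rho\notin R$. In the corresponding clause all the $y_i$ have color $0$. If $O_{i-1}$ has color $0$ then $A_i$ and $B_i$ use the colors $1$ and $2$, so $O_i$ has color $0$. By induction $O_L$ has the color of its neighbor $P_0(x)$, a contradiction. So $z$ is a solution. In each wire $\alpha$ and $\beta$ use the colors $1$ and $2$, and hence $z_{d_s}(x)=0$.

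(2) Give $P_j(x)$, $v(x)$ and $\bar v(x)$ the colors $j$, $z_v(x)$ and $1-z_v(x)$. In a clause give $O_i$ the maximum of the colors of $y_1,\dots,y_i$. Then $O_L$ has color $1$, because $z[x]\neq\rho$. Color $(A_i,B_i)$ by $(0,2)$ if $O_{i-1}$ has color $1$. If $O_{i-1}$ has color $0$, use $(1,2)$ or $(2,0)$ according to whether $y_i$ has color $0$ or $1$.

If $(x,s)$ is not a defect, color $(\alpha,\beta)$ by $(1,2)$. If it is a defect then $d_s(x)$ has color $1$. In that case use $(0,2)$, $(2,2)$ or $(2,0)$ according to whether the earliest missing edge of the wire is its first, second or third edge. The resulting coloring is Borel and is proper on $G'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (C1) and Lemma \ref{lem:gadgets}(1), the graph $G_k$ has no Borel $k$-coloring over any conull invariant set.

To color it with $k+1$ colors, delete all edges at the vertices $\alpha_s(x)$. By (C3) with $D=X\times S$ and Lemma \ref{lem:gadgets}(2), what remains has a Borel $k$-coloring. The vertices $\alpha_s(x)$ form an independent set and can be given a new color. So $\chi_B(G_k)=k+1$.

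Let $G'\subset G_k$ be a treeable Borel subgraph. Let $D$ be the set of edges $(x,s)$ whose wire is not contained in $G'$, and let $Z$ be the union of the orbits that contain no edge of $D$. By (C3) there is a solution on $X\setminus Z$ whose set of defects is $D$. Lemma \ref{lem:reduction} with $q(x)=P_0(x)$ shows that $E|_Z$ is treeable, so by (C2) there is a solution on $Z$ without defects. Together these form a solution on $X$ to which Lemma \ref{lem:gadgets}(2) applies.
\end{proof}

\section{A gap of linear size}\label{sec:gap}

We now prove Theorem \ref{thm:gap}. The gadgets of Section \ref{sec:rules} cease to work once a spare color is available. We replace them by powers of a complete graph, and we replace the wires by large cliques.

Let $m=|R|$. By (C2) and (C3) there are allowed patterns with and without defects, so $m\geq2$. Let $n$ be large in terms of $m$, and write $[n]=\{1,\dots,n\}$. Put
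\[ N=\lfloor1.04\,n\rfloor,\qquad r=2\lfloor n/20\rfloor. \]

\subsection*{Colorings of a power of a complete graph}
Let $C$ be the graph on the set of maps $g:R\to[n]$ in which two maps are adjacent if they differ at every point of $R$. For $\rho\in R$ and $i\in[n]$, the set $\{g:g(\rho)=i\}$ is a \emph{star} with \emph{direction} $\rho$ and \emph{value} $i$. A subset of $C$ is \emph{large} if it has more than $m^2n^{m-2}$ elements.

The next lemma is a simple form of the Hilton--Milner argument \cite{HM}.

\begin{lemma}\label{lem:star}
Every large independent subset of $C$ lies in exactly one star.
\end{lemma}

\begin{proof}
Two distinct stars have at most $n^{m-2}$ common elements, which gives uniqueness. Suppose that a nonempty independent set $U$ lies in no star, and fix $g\in U$. For each $\rho$ choose $g_\rho\in U$ with $g_\rho(\rho)\ne g(\rho)$. Any $h\in U$ agrees with $g$ at some $\rho$, and then agrees with $g_\rho$ at some $\rho'\neq\rho$. Hence $|U|\le m(m-1)n^{m-2}$.
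\end{proof}

Given a proper $N$-coloring of $C$, call a color large if its class is large, and small otherwise. Each large color has a star and hence a direction. The number of vertices with small colors is at most
\begin{equation}\label{eq:small}
Nm^2n^{m-2}\le 2m^2n^{m-1}.
\end{equation}

\begin{lemma}\label{lem:dominant}
For every proper $N$-coloring of $C$ there is a unique $\rho\in R$ which is the direction of at least $0.99\,n$ large colors.
\end{lemma}

\begin{proof}
Uniqueness holds because $N<1.98\,n$. If there were no such $\rho$, then at least $(n/100)^m$ vertices would lie outside the stars of all the large colors. This contradicts \eqref{eq:small} when $n$ is large.
\end{proof}

We call this $\rho$ the \emph{dominant pattern} of the coloring.

\subsection*{The graph}
Choose pairwise disjoint subsets $I,K,K_1,\dots,K_7$ of $[n]$ with
\[ |K|=3r/2,\qquad |I|=|K_1|=\dots=|K_7|=r. \]
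This is possible since $10r\le n$. Put $J=[n]\setminus K$.

For $\gamma\in W$, say that a pair $(\rho,\rho')\in R^2$ is \emph{$\gamma$-compatible} if $\rho(\gamma,v)=\rho'(1,v)$ for all $v\in V$. The graph $\widehat G_n$ has over each $x\in X$ a copy $C(x)$ of $C$ and a clique $Q(x)$ of size $r$. It has the following additional edges.
\begin{enumerate}
\item For $\gamma\in W\setminus\{1\}$, join $g\in C(x)$ to $g'\in C(\gamma x)$ if $g(\rho)\neq g'(\rho')$ for every $\gamma$-compatible pair $(\rho,\rho')$.
\item For $s\in S$, join all of $Q(x)$ to all of $Q(sx)$.
\item For $s\in S$, join all of $Q(x)\cup Q(sx)$ to all of the box
\[ B(x,s)=\prod_{\rho\in R}L_\rho\subset C(x),\qquad
L_\rho=\begin{cases} I&\text{if }\rho(1,d_s)=0,\\ J&\text{if }\rho(1,d_s)=1.\end{cases} \]
\end{enumerate}
This is a graph over $X$ of bounded degree. Theorem \ref{thm:gap} follows from the next two propositions.

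\begin{prop}\label{prop:lower}
The graph $\widehat G_n$ has no Borel $N$-coloring over any conull invariant set.
\end{prop}

\begin{proof}
Suppose there is such a coloring over $Z$. For $x\in Z$ let $\rho_x$ be the dominant pattern of $C(x)$. The map $x\mapsto\rho_x$ is Borel.

We claim that $(\rho_x,\rho_{\gamma x})$ is $\gamma$-compatible for every $\gamma\in W\setminus\{1\}$. Since $N<1.98\,n$, some color is large with direction $\rho_x$ in $C(x)$ and also large with direction $\rho_{\gamma x}$ in $C(\gamma x)$. Let $U$ and $U'$ be its two classes, and let $i$ be the value of the star containing $U$.

Choose $g'\in U'$ with $g'(\rho')\ne i$ for all $\rho'\neq\rho_{\gamma x}$. This requirement excludes at most $(m-1)n^{m-2}$ elements of the star containing $U'$. Then choose $g\in U$ such that $g(\rho)$ is not a value of $g'$ for any $\rho\ne\rho_x$. This excludes at most $m(m-1)n^{m-2}$ elements of the star containing $U$. Both choices are possible because $U$ and $U'$ are large.

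Now $g(\rho)\neq g'(\rho')$ for every pair $(\rho,\rho')$ other than $(\rho_x,\rho_{\gamma x})$. The vertices $g$ and $g'$ have the same color and so are not adjacent. Hence the remaining pair is $\gamma$-compatible, as claimed.

Put $z_v(x)=\rho_x(1,v)$. The claim gives $z[x]=\rho_x\in R$, so $z$ is a solution on $Z$. By (C1) it has a defect $(x,s)$. We count the colors used on the box $B(x,s)$, whose side in direction $\rho_x$ is $J$.

At most $N-0.99\,n\le0.05\,n$ large colors of $C(x)$ have a direction other than $\rho_x$. For each $\rho\neq\rho_x$, remove from $L_\rho$ the values of the stars of the large colors with direction $\rho$. At least $r-0.05\,n\ge n/25$ elements remain. Cut the resulting smaller box into slices according to the value $j=g(\rho_x)\in J$. Each slice has at least $(n/25)^{m-1}$ vertices. By \eqref{eq:small}, all but at most $c=2m^225^{m-1}$ slices contain a vertex with a large color. If such a vertex lies in slice $j$, the star of its color has direction $\rho_x$ and value $j$. Therefore $B(x,s)$ uses at least $|J|-c$ colors.

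The clique $Q(x)\cup Q(sx)$ needs $2r$ further colors. Thus
\[ N\ \ge\ n-\tfrac{3r}{2}-c+2r\ \ge\ 1.05\,n-1-c, \]
which is false when $n$ is large.
\end{proof}

\begin{prop}\label{prop:upper}
Every treeable Borel subgraph $G'\subset\widehat G_n$ has a Borel $n$-coloring.
\end{prop}

\begin{proof}
Call an edge $(x,s)$ \emph{broken} if every component of $G'$ contains at most $3r/2$ of the $2r$ vertices of $Q(x)\cup Q(sx)$. Let $Z$ be the union of the orbits with no broken edge.

For $x\in Z$ and $s\in S$, some component of $G'$ contains more than $3r/2$ vertices of $Q(x)\cup Q(sx)$. It contains more than half of $Q(x)$ and more than half of $Q(sx)$. Only one component can contain more than half of $Q(x)$. Let $q(x)$ be the first vertex of $Q(x)$ in that component, with respect to a fixed numbering of the clique. By Lemma \ref{lem:reduction} the relation $E|_Z$ is treeable.

Say that two distinct broken edges conflict if an endpoint of one is equal or adjacent in the Schreier graph to an endpoint of the other. Let $D$ be a Borel maximal set of broken edges with no conflicts. Every orbit outside $Z$ contains an edge of $D$. By (C2) and (C3) there is a solution $z$ on $X$ whose set of defects is $D$.

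Give $g\in C(x)$ the color $g(z[x])$. This is proper on each $C(x)$. It is proper on the edges of type (1) because $(z[x],z[\gamma x])$ is $\gamma$-compatible. The box $B(x,s)$ receives colors from $J$ if $(x,s)\in D$, and from $I$ otherwise.

It remains to color the cliques. Fix a Borel proper coloring $\kappa:X\to\{1,\dots,7\}$ of the Schreier graph. If $x$ is not an endpoint of an edge of $D$, color $Q(x)$ bijectively by $K_{\kappa(x)}$. If $(x,s)\in D$, color $Q(x)\cup Q(sx)$ by elements of $K$, injectively on its intersection with each component of $G'$. This is possible because $(x,s)$ is broken, and it is Borel if we use the fixed numbering.

Since $D$ has no conflicts, the coloring is proper on the edges of $G'$ within and between the cliques. No clique uses a color from $I$, and the cliques joined to a box $B(x,s)$ with $(x,s)\in D$ use no color from $J$. So the coloring is proper on the edges of type (3) as well.
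\end{proof}

\section{A twisted equation}\label{sec:twisted}

Consider the following equations for three functions $u_a,u_b,u_t$ with values in $\ZZ/2$:
\begin{equation}\label{eq:twisted}
u_s(x)+u_t(sx)+u_s(tx)+u_t(x)=1\qquad\text{for }s\in\{a,b\}.
\end{equation}
They ask for a labeling of the edges of the Schreier graph whose sum around every commutator square is odd. We show that treeability provides a solution, while a spectral gap forbids one.

\subsection*{Solutions from treeings}

\begin{prop}\label{prop:treeable}
If $Z$ is an invariant set and $E|_Z$ is treeable, then \eqref{eq:twisted} has a Borel solution on $Z$.
\end{prop}

\begin{proof}
Let $|\cdot|:\FF_2\to\ZZ/2$ be the homomorphism sending $a$ and $b$ to $1$. Let $\widetilde\Gamma$ be the set $\FF_2\times\ZZ\times\ZZ/2$ with the group law
\[ (w,j,e)(w',j',e')=(ww',\ j+j',\ e+e'+j|w'|). \]
It is a central extension of $\Gamma$ with kernel generated by $\zeta=(1,0,1)$. For $\gamma\in\Gamma$ write $\tilde\gamma$ for its lift with last coordinate $0$. Then
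\[ \tilde t\,\tilde s=\zeta\,\tilde s\,\tilde t\qquad\text{for }s\in\{a,b\}. \]

Let $T$ be an acyclic Borel graph whose components are the orbits in $Z$, and fix a Borel linear order on $Z$. If $x$ and $\gamma x$ are adjacent in $T$ and $x<\gamma x$, put $\omega(\gamma x,x)=\tilde\gamma$ and $\omega(x,\gamma x)=\tilde\gamma^{-1}$. Extend $\omega$ to $E|_Z$ by multiplying along the paths of $T$. Since $T$ is acyclic, $\omega$ is a well-defined Borel map with
\[ \omega(x'',x')\,\omega(x',x)=\omega(x'',x). \]
Since the action is free, $\omega(\gamma x,x)$ is a lift of $\gamma$.

For $s\in S$ define $u_s$ by $\omega(sx,x)=\zeta^{u_s(x)}\tilde s$. For $s\in\{a,b\}$, computing $\omega(tsx,x)$ along the two sides of the commutator square gives
\[ \zeta^{u_t(sx)+u_s(x)}\,\tilde t\,\tilde s=\zeta^{u_s(tx)+u_t(x)}\,\tilde s\,\tilde t. \]
This is \eqref{eq:twisted}.
\end{proof}

\subsection*{The obstruction}

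\begin{lemma}\label{lem:gap}
For every measurable $\varphi:X_1\to\{\pm1\}$, the set of $y$ such that
\[ \varphi(ay)=\varphi(by)=-\varphi(y) \]
has measure less than $19/20$.
\end{lemma}

\begin{proof}
Let $M$ be the operator on $L^2(X_1)$ that averages over $a^{\pm1}$ and $b^{\pm1}$. The Walsh functions indexed by the nonempty finite subsets of $\FF_2$ form an orthonormal basis for the complement of the constants. The group $\FF_2$ is torsion-free and so permutes them freely. Thus this complement is a multiple of the regular representation, on which $M$ has norm $\sqrt3/2$ by Kesten \cite{Kesten}. It follows that $\langle M\varphi,\varphi\rangle\ge-\sqrt3/2$. If the set in question had measure at least $19/20$, then $\langle M\varphi,\varphi\rangle\le-9/10<-\sqrt3/2$.
\end{proof}

\begin{prop}\label{prop:obstruction}
No Borel functions satisfy \eqref{eq:twisted} at almost every point of $X$.
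\end{prop}

\begin{proof}
Suppose that $u_a,u_b,u_t$ do, and put $U_j(x)=\sum_{i=0}^{j-1}u_t(t^ix)$. Summing \eqref{eq:twisted} over the points $x,tx,\dots,t^{j-1}x$ shows that for almost every $x$, every odd $j\geq 1$ and $s\in\{a,b\}$,
\begin{equation}\label{eq:summed}
U_j(sx)+U_j(x)=1+u_s(x)+u_s(t^jx).
\end{equation}

Write $x=(y,w)$ with $y\in X_1$ and $w\in X_2$. Consider the measurable functions $X_1\to(\ZZ/2)^2$ modulo null sets, where the distance between two functions is the measure of the set on which they differ. This is a separable metric space, and
\[ \theta(w)=\big(u_a(\cdot,w),\,u_b(\cdot,w)\big) \]
defines a measurable map from $X_2$ into it. So there is a set $B\subset X_2$ of positive measure such that $\theta(B)$ has diameter less than $1/20$.

The shift $t$ is mixing on $X_2$, so $\mu_2(B\cap t^{-j}B)>0$ for some odd $j\ge1$. By Fubini's theorem we may choose $w\in B\cap t^{-j}B$ such that \eqref{eq:summed} holds at $(y,w)$ for almost every $y$. The functions $\theta(w)$ and $\theta(t^jw)$ agree on a set of measure greater than $19/20$, and there the right-hand side of \eqref{eq:summed} equals $1$ for both values of $s$. The function $\varphi(y)=(-1)^{U_j(y,w)}$ now contradicts Lemma \ref{lem:gap}.
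\end{proof}

\section{Construction of a critical rule}\label{sec:critical}

We allow an orbit to ignore \eqref{eq:twisted} provided that it performs a second task. This task is impossible almost everywhere in the absence of defects, and a single defect makes it possible on the whole orbit.

Put $\tau=at\in\Gamma$. Both $a$ on $X_1$ and $t$ on $X_2$ are mixing, so $\tau$ is mixing on $X$. In particular $\tau$ and $\tau^2$ are ergodic. We refer to the orbits of $\langle\tau\rangle$ as \emph{lines}.

\subsection*{The rule}
The variables are $u_a,u_b,u_t$ and $d_a,d_b,d_t$, together with a flag $f$, a label $\ell$ and a parity $p$. We use the same letters for the corresponding functions. A point $x$ is \emph{excused} if $d_s(x)=1$ for some $s\in S$, or if $\ell(\gamma x)\neq\ell(x)$ for some $\gamma\in S\cup S^{-1}$. The requirements at $x$ are as follows.
\begin{enumerate}
\item[(R1)] $\ell(\tau x)=\ell(x)$, and $f(sx)=f(x)$ for all $s\in S$.
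\item[(R2)] If $f(x)=0$ then \eqref{eq:twisted} holds at $x$.
\item[(R3)] If $f(x)=1$ and $x$ is not excused then $p(\tau x)\neq p(x)$.
\end{enumerate}
These define a local rule with $W=\{1,\tau\}\cup S\cup S^{-1}$.

\begin{proof}[Proof of Theorem \ref{thm:critical}]
\emph{Property} (C1). Consider a solution without defects on a conull invariant set. By (R1) and ergodicity, both $f$ and $\ell$ are constant almost everywhere. If $f=0$ almost everywhere then (R2) contradicts Proposition \ref{prop:obstruction}. So $f=1$ almost everywhere. Almost no point is excused, and (R3) gives $p(\tau x)\ne p(x)$ for almost every $x$. Then $p$ is $\tau^2$-invariant but not essentially constant, contradicting the ergodicity of $\tau^2$.

\emph{Property} (C2). Take $u_a,u_b,u_t$ from Proposition \ref{prop:treeable} and set all the other variables equal to $0$.

\emph{Property} (C3). Let $D\subset X\times S$ be Borel and let $Z$ be the union of the orbits containing an edge of $D$. On $Z$ put $f=1$ and $u_a=u_b=u_t=0$, and let $d_s(x)=1$ exactly when $(x,s)\in D$.

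Call two lines adjacent if some edge of the Schreier graph joins them. The lines in an orbit form a connected graph. For $x\in Z$ let $\delta(x)$ be the distance in this graph from the line of $x$ to the set of lines containing a point $x'$ with $(x',s)\in D$ for some $s$. The function $\delta$ is finite, Borel and constant on lines. Put $\ell=\delta\bmod2$, so that (R1) holds.

Every line in $Z$ contains an excused point. This is clear if $\delta=0$ on the line. Otherwise the line is adjacent to one on which $\delta$ is smaller by one, and the label changes along an edge joining the two.

If $\tau^jx$ is excused for some $j\ge0$, let $p(x)$ be the parity of the least such $j$. Otherwise let $p(x)$ be the parity of the least $j>0$ such that $\tau^{-j}x$ is excused. When $x$ is not excused, the points $x$ and $\tau x$ fall under the same case and their values of $j$ differ by one. So (R3) holds, and (R2) is vacuous.
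\end{proof}

The proofs of Theorems \ref{thm:main} and \ref{thm:gap} are now complete.

\section{Sinkless orientations away from a hyperfinite set}\label{sec:sinkless}

In this section $G$ is an arbitrary locally finite Borel graph on a standard Borel space $X$, and we prove Theorem \ref{thm:sinkless}. The finite components can be placed in $H$, so we assume that all components are infinite. Fix a Borel linear order on $X$ for breaking ties.

\subsection*{Growing rooted trees}
We construct Borel forests $T_0\subset T_1\subset\cdots\subset G$ with finite components, called \emph{$n$-trees} in the case of $T_n$, along with a Borel choice of a root in each $n$-tree. If $x$ is not a root, let $f_n(x)$ be its neighbor in $T_n$ in the direction of the root. The function $f_n$ is undefined at the roots. We start with the forest $T_0$ that has no edges.

Suppose that $T_n$ is given and let $C$ be an $n$-tree. Among the edges $(y,y')$ of $G$ with $y\in C$ and $y'\notin C$, choose one for which $y$ is as close as possible to the root of $C$ in $T_n$. Call it the \emph{exit} of $C$. The \emph{route} of $C$ is the path in $T_n$ from the root to $y$. Let $C^+$ be the $n$-tree containing $y'$.

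Joining each $C$ to $C^+$ defines a locally finite Borel graph on the set of $n$-trees, which we identify with the set of roots. Let $M$ be a Borel maximal independent set in this graph. Say that $C$ \emph{stays} if $C=B^+$ for some $B\in M$, and that it \emph{moves} otherwise.

Every member of $M$ moves, by independence. If $C\notin M$ moves then $C^+\in M$, by maximality. So from any moving tree the map $C\mapsto C^+$ leads to a staying tree in at most two steps.

Let $T_{n+1}$ consist of $T_n$ together with the exits of the moving trees. It is a forest, and its components are finite by local finiteness. Each component contains at least two $n$-trees. Exactly one of these stays, and we keep its root. The functions $f_{n+1}$ and $f_n$ differ only on the routes of the moving trees.

\subsection*{Convergence}
Let $T=\bigcup_nT_n$. This is a Borel forest, and its components are infinite since every $n$-tree has at least $2^n$ vertices. Let $H$ be the union of the components of $G$ on which $T$ is connected. The set $H$ is Borel. The graph $G|_H$ is hyperfinite, being the increasing union of its restrictions to the $n$-trees.

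\begin{lemma}\label{lem:converge}
Every $x\notin H$ lies on the route of a moving $n$-tree for only finitely many $n$.
\end{lemma}

\begin{proof}
Let $d$ denote distance in $T$. The $T$-component of $x$ is smaller than its $G$-component, so it contains a vertex $y_0$ with a $G$-neighbor outside it. Consider $n$ so large that $x$ and $y_0$ lie in the same $n$-tree $C$. Let $o$ be the root of $C$ and let $(y,y')$ be its exit. The vertex $y_0$ has a $G$-neighbor outside $C$, so $d(o,y)\le d(o,y_0)$. If $x$ lies on the route of $C$ then
\[ d(o,x)+d(x,y)=d(o,y)\le d(o,y_0)\le d(o,x)+d(x,y_0). \]
Hence $d(x,y)\le d(x,y_0)$. Only finitely many edges of $G$ have an endpoint within this distance of $x$. If $C$ moves then one of them is added to the forest at this stage, and no edge is added twice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sinkless}]
By Lemma \ref{lem:converge}, for each $x\notin H$ either $f_n(x)$ is eventually defined and constant, or $x$ is a root at every large stage. In the second case call $x$ a \emph{permanent root}. A component of $T$ has at most one permanent root, since any two of its vertices eventually lie in a common $n$-tree.

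On the components of $T|_{X\setminus H}$ with no permanent root put $f=\lim_nf_n$. Then $f(f(x))\neq x$, because the same holds for each $f_n$.

A component with a permanent root is an infinite locally finite tree. Form a ray from the root by always passing to the least neighbor that is farther from the root and has infinitely many vertices beyond it. Let $f$ move the vertices of this ray forward along it, and move every other vertex one step towards it. Again $f(f(x))\ne x$.

The function $f$ is Borel on $X\setminus H$. Orient the edge $\{x,f(x)\}$ from $x$ to $f(x)$, and orient the remaining edges by the linear order. This is a Borel sinkless orientation of $G|_{X\setminus H}$.
\end{proof}

\appendix
\section{Two colors}

We show that the assumption $k\ge3$ in Theorem \ref{thm:main} is necessary. For $k\le 1$ a single vertex or edge is a witness. The case $k=2$ is a consequence of standard results, and the use of the odd-distance graph is as in \cite{CMSV}. We rely on the following facts.
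\begin{enumerate}
\item There is a Borel graph $\mathbb{G}_0$ on $2^\NN$ such that every nonmeager Borel set contains an edge of $\mathbb{G}_0$, and such that $\mathbb{G}_0$ has an injective continuous homomorphism into every locally countable Borel graph of uncountable Borel chromatic number on a Polish space \cite[\S6]{KST}.
\item Every countable Borel equivalence relation on a Polish space is hyperfinite on some comeager Borel set \cite[Theorem 12.1]{KM}.
\item A countable Borel equivalence relation that is hyperfinite on a Borel set meeting every class is hyperfinite \cite[Proposition 5.2]{DJK}.
\end{enumerate}

\begin{prop}\label{prop:two}
Let $G$ be a locally countable Borel graph with $\chi_B(G)>2$. Then there is a Borel union of components $H$ such that $G|_H$ is hyperfinite and $\chi_B(G|_H)>2$.
\end{prop}

\begin{proof}
If $G$ has an odd cycle, let $H$ be the component containing it. Otherwise let $G^{\mathrm{odd}}$ be the locally countable Borel graph joining vertices at odd distance in $G$.

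Suppose that $G^{\mathrm{odd}}$ has a Borel coloring by natural numbers. In each component of $G$ the vertices of least color lie on one side of the bipartition. The parity of the distance to these vertices is then a Borel $2$-coloring of $G$, contrary to assumption.

So by (1) there is an injective Borel homomorphism $h$ from $\mathbb{G}_0$ to $G^{\mathrm{odd}}$. The connectedness relation of $G$ pulls back under $h$ to a countable Borel equivalence relation on $2^\NN$. By (2) it is hyperfinite on a comeager Borel set $Y$. Let $H$ be the union of the components of $G$ that meet $h(Y)$. Then $H$ is Borel, and $G|_H$ is hyperfinite by (3). A Borel $2$-coloring of $G|_H$ would be proper for $G^{\mathrm{odd}}|_H$. It would pull back to a partition of $Y$ into two Borel sets containing no edge of $\mathbb{G}_0$, which contradicts (1).
\end{proof}

\end{document}
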